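\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{introA}{Theorem \ref{thm:formula}}
\newtheorem*{introB}{Theorem \ref{thm:units}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fk}{\mathrm{fake}}
\newcommand{\iw}{\mathrm{Iw}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

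\title[Fake $\ZZ_p$-extensions]{A short proof of the class number formula
for fake $\ZZ_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23; Secondary 11R29, 11R34}
\keywords{Iwasawa theory, dihedral extensions, cohomology of units}

\begin{document}

\begin{abstract}
Caputo and Nuccio proved that class numbers in a fake $\ZZ_p$-extension of
dihedral type obey an Iwasawa-like formula. They described its linear
coefficient both through the cohomology of units and as the dimension of a
$\QQ_p$-vector space.

We give a short proof of all these statements. It rests on the four-term exact
sequence defined by $\gamma-\gamma^{-1}$, and its only arithmetic inputs are
class field theory and Iwasawa's classical theorem.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the class number formula
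of Caputo and Nuccio \cite{CN23} for fake $\ZZ_p$-extensions. We begin with the
notation. Let $p$ be an odd prime, $k$ a number field, and $L_\infty/k$ a Galois
extension with group
\[
\mathcal{D}=\Gamma\rtimes\langle\sigma\rangle,\qquad \Gamma\cong\ZZ_p,\qquad
\sigma^2=1,\qquad\sigma\gamma\sigma=\gamma^{-1},
\]
where $\gamma$ is a topological generator of $\Gamma$. Let $L_n$ be the field
fixed by $\Gamma^{p^n}$, and put $F=L_0$, $G_n=\Gal(L_n/F)$ and
$D_n=\Gal(L_n/k)$. The $p$-part of the class group of a number field $K$ is
written $A_K$. We set
\[
A_n=A_{L_n},\qquad E_n=\mathcal{O}_{L_n}^\times\otimes\ZZ_p,\qquad
X=\varprojlim A_n,\qquad Y_n=\Ker(X\to A_n),
\]
the limit being taken along norms. Finally, $\Lambda=\ZZ_p[\![\Gamma]\!]$, the
rank of a $\ZZ_p$-module $M$ is $\rk M=\dim_{\QQ_p}M\otimes_{\ZZ_p}\QQ_p$, and
$a_n\propto b_n$ means that $a_n/b_n$ is constant for $n\gg0$.

All that we need from Iwasawa theory is the following textbook statement about
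the $\ZZ_p$-extension $L_\infty/F$ (see \cite{Iwa73}, or
\cite[\S13.3, Theorem~13.13 and its proof]{Was97}).

\begin{theorem*}[Iwasawa]
The $\Lambda$-module $X$ is finitely generated and torsion. There are integers
$\mu_\iw$, $\nu_\iw$ such that, with $\lambda_\iw=\rk X$,
\begin{equation}\label{eq:iwasawa}
|A_n|=p^{\mu_\iw p^n+\lambda_\iw n+\nu_\iw}\qquad\text{for }n\gg0.
\end{equation}
For all large $s$, every prime that ramifies in $L_\infty/L_s$ is totally
ramified there. For such an $s$ and all $n\geq s$, the map $X\to A_n$ is onto
and
\begin{equation}\label{eq:descent}
Y_n=\bigl(1+\gamma^{p^s}+\gamma^{2p^s}+\dots+\gamma^{p^n-p^s}\bigr)Y_s.
\end{equation}
\end{theorem*}

The towers that concern us were singled out in \cite[Definition~4.1]{CN23}.

\begin{definition*}
For $n\leq\infty$, let $K_n\subseteq L_n$ be the field fixed by $\sigma$. Then
$K_\infty/k$ is called a \emph{fake $\ZZ_p$-extension of dihedral type}. We put
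$X_\fk=\varprojlim A_{K_n}$, again along norms.
\end{definition*}

We prove the two results below. Together they are Theorems~4.6 and~4.27 of
\cite{CN23}, with no additional hypothesis.

\begin{introA}
Put $\mu_\fk=\mu_\iw/2$ and $\lambda_\fk=\rk X_\fk\in\ZZ_{\geq0}$. There is
$\nu_\fk\in\frac12\ZZ$ such that
\[
|A_{K_n}|=p^{\mu_\fk p^n+\lambda_\fk n+\nu_\fk}\qquad\text{for }n\gg0.
\]
\end{introA}

\begin{introB}
For $i=-1,0$ there is an integer $\lambda(i)^+\geq0$ such that
$|\HH^i(D_n,E_n)|\propto p^{n\lambda(i)^+}$, and
\[
\lambda_\fk=\frac{\lambda_\iw+\lambda(-1)^+-\lambda(0)^+}{2}.
\]
\end{introB}

The proof in \cite{CN23}, which is the only one we know in this generality,
goes from units to classes. It equips the Tate cohomology of units with
ascending and descending maps, and obtains its growth from a five-term exact
sequence in a quotient of the category of ``double systems''. The dihedral
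class number formula of \cite{CN20} then gives the growth of $A_{K_n}$. The
equality $\lambda_\fk=\rk X_\fk$ takes a further argument with direct limits
and an Euler--Poincar\'e formula.

We go from classes to units. The group $A_{K_n}$ is the part $A_n^+$ of $A_n$
fixed by $\sigma$. Iwasawa's formula gives the product $|A_n^+|\cdot|A_n^-|$, so
only the ratio $|A_n^+|/|A_n^-|$ is missing. Now $\gamma-\gamma^{-1}$ exchanges
the two signs, and its kernel and cokernel on $Y_s$ have trivial
$\Gamma$-action. The operator in \eqref{eq:descent}, once multiplied by a
suitable power of $\gamma$, preserves the signs, and on that kernel and cokernel
it is just $p^{n-s}$. The snake lemma then gives the ratio exactly, and
Theorem~\ref{thm:formula} follows without any mention of units. For
Theorem~\ref{thm:units}, the same operator controls the classes of the ramified
primes, and these determine the cohomology of units in odd degree. The growth in
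degree~$0$ is then forced by the dihedral class number formula, which we also
deduce from $\gamma-\gamma^{-1}$. No map between cohomology groups of different
layers is needed. In particular, we neither use nor reprove the categorical
statement \cite[Theorem~3.8]{CN23}.

Several ingredients have a history. Remark~\ref{rmk:earlier} discusses the work
of Jaulent, Gillard, Carroll--Kisilevsky and Hubbard--Washington on
pro-dihedral towers, and Remark~\ref{rmk:finite} gives the sources of the
arguments with ambiguous classes.

\section{Algebraic preliminaries}

\subsection{Signs and Tate cohomology}
As $p$ is odd, a $\ZZ_p$-module $M$ with an action of $\sigma$ is the direct sum
of the submodules $M^\pm$ on which $\sigma=\pm1$, and the functors
$M\mapsto M^\pm$ are exact. For finite $M$ we put
\[
\rho(M)=|M^+|\big/|M^-|.
\]
This quantity is multiplicative in short exact sequences.

For a $\ZZ_p[D_n]$-module $M$ and $i\in\ZZ$ we have
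\begin{equation}\label{eq:signs}
\HH^i(D_n,M)\cong\HH^i(G_n,M)^+\qquad\text{and}\qquad
\HH^i(G_n,M)^\pm\cong\HH^{i+2}(G_n,M)^\mp.
\end{equation}
The first isomorphism is restriction, the index $(D_n:G_n)=2$ being invertible
on $M$. The second is the cup product with a generator of
$\HH^2(G_n,\ZZ)\cong\Hom(G_n,\QQ/\ZZ)$, a group on which $\sigma$ acts as $-1$.
Both are functorial in $M$.

\subsection{Dihedral modules}

\begin{definition}
A \emph{dihedral module} is a finitely generated torsion $\Lambda$-module with a
$\ZZ_p$-linear involution $\sigma$ such that $\sigma\gamma=\gamma^{-1}\sigma$.
\end{definition}

Let $M$ be a dihedral module, and consider
\[
t=\gamma-\gamma^{-1}=\gamma^{-1}(\gamma+1)(\gamma-1).
\]
Since $\gamma+1$ is a unit of $\Lambda$, the kernel and cokernel of $t$ on $M$
are the invariants $M^\Gamma$ and the coinvariants $M_\Gamma$. Since
$\sigma t=-t\sigma$, the operator $t$ maps $M^\pm$ into $M^\mp$. Hence there is
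an exact sequence
\begin{equation}\label{eq:key}
0\longrightarrow(M^\Gamma)^-\longrightarrow M^-\overset{t}{\longrightarrow}
M^+\longrightarrow(M_\Gamma)^+\longrightarrow0.
\end{equation}
All its terms have finite rank. The outer ones are finitely generated over
$\ZZ_p=\Lambda/(\gamma-1)$, because $\Lambda$ is noetherian.

\begin{lemma}\label{lem:key}
Let $M$ be a dihedral module with no non-zero finite $\Lambda$-submodule. Let
$f\in\ZZ[\gamma,\gamma^{-1}]$ satisfy $f(\gamma^{-1})=f(\gamma)$ and $f(1)=p^m$,
and suppose that $M/fM$ is finite. Then
\begin{itemize}
\item[\textup{(i)}] $(fM)^\Gamma=p^mM^\Gamma$;
\item[\textup{(ii)}] $\rho(M/fM)=p^{m(\rk M^+-\rk M^-)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel $M[f]$ of $f$ is a finitely generated $\Lambda$-module with support
in $\Supp M\cap\Supp(\Lambda/f)=\Supp(M/fM)$. This set contains at most the
maximal ideal, so $M[f]$ is finite, and therefore zero. Thus $f\colon M\to fM$
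is an isomorphism and $(fM)^\Gamma=f(M^\Gamma)=p^mM^\Gamma$, which is (i).

For a group $V$ on which $f$ acts with finite kernel and cokernel, put
$\chi(V)=|V/fV|\big/|V[f]|$. By the snake lemma, if $\chi$ is defined on two
terms of a short exact sequence, then it is defined on the third and is
multiplicative. As $f$ commutes with $\sigma$ and $t$, it acts on
\eqref{eq:key}. It is injective on the inner terms, so
$\chi(M^\pm)=|(M/fM)^\pm|$. On an outer term $V$ it acts as $p^m$, so
$\chi(V)=p^{m\rk V}$. Consequently
\[
\rho(M/fM)=\frac{\chi(M^+)}{\chi(M^-)}
=\frac{\chi\bigl((M_\Gamma)^+\bigr)}{\chi\bigl((M^\Gamma)^-\bigr)}
=p^{m(\rk(M_\Gamma)^+-\rk(M^\Gamma)^-)}.
\]
Taking ranks in \eqref{eq:key} turns the exponent into $m(\rk M^+-\rk M^-)$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:units}.

\begin{lemma}\label{lem:lattice}
Let $W$ and $Z$ be submodules of a finitely generated $\ZZ_p$-module, with $Z$
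of finite index. Then $(W:W\cap p^nZ)\propto p^{n\rk W}$.
\end{lemma}

\begin{proof}
Replacing $Z$ by some $p^aZ$, we may assume that $Z$ is free. Replacing $W$ by
its submodule $W\cap Z$ of finite index, we may assume that $W\subseteq Z$.
Choose a basis $(z_j)$ of $Z$ such that $p^{a_1}z_1,\dots,p^{a_r}z_r$ is a basis
of $W$. For large $n$ the index is $\prod_{j=1}^rp^{n-a_j}$.
\end{proof}

\section{Class groups and the cohomology of units}

\subsection{Arithmetic set-up}
The norm maps between the groups $A_n$ are $\mathcal{D}$-equivariant, so $A_n$,
$X$ and $Y_n$ are dihedral modules. Being noetherian, $X$ has a largest finite
$\Lambda$-submodule. The $Y_n$ decrease and have zero intersection, so they
eventually meet this submodule trivially. We can therefore fix $s$ such that
\begin{itemize}
\item every prime that ramifies in $L_\infty/L_s$ is totally ramified there;
\item $Y=Y_s$ has no non-zero finite $\Lambda$-submodule.
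\end{itemize}
Put $\delta=\rk X^+-\rk X^-$.

\begin{proposition}\label{prop:ratio}
For all $n\geq s$ we have
\[
Y_n^\Gamma=p^{n-s}Y^\Gamma\qquad\text{and}\qquad
\rho(A_n)=\rho(A_s)\,p^{(n-s)\delta}.
\]
\end{proposition}

\begin{proof}
Write $p^{n-s}=2h+1$. Multiplying the operator in \eqref{eq:descent} by the unit
$\gamma^{-hp^s}$ gives
\[
Y_n=fY,\qquad\text{where }f=\sum_{j=-h}^{h}\gamma^{jp^s}.
\]
Clearly $f(\gamma^{-1})=f(\gamma)$ and $f(1)=p^{n-s}$. The exact sequence
\[
0\longrightarrow Y/fY\longrightarrow A_n\longrightarrow A_s\longrightarrow0
\]
shows that $Y/fY$ is finite and that $\rho(A_n)=\rho(A_s)\rho(Y/fY)$. Moreover
$\rk Y^\pm=\rk X^\pm$, because $X/Y$ is finite. Now apply Lemma~\ref{lem:key} to
$M=Y$.
\end{proof}

This is all that Theorem~\ref{thm:formula} requires. The rest of the section
prepares Theorem~\ref{thm:units}.

Let $I_n$, $P_n$, $J_n$ and $C_n$ be the groups of fractional ideals, principal
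ideals, id\`eles and id\`ele classes of $L_n$. Let $U_n\subseteq J_n$ consist of
the id\`eles that are units at all finite places. These groups and $L_n^\times$
are tacitly tensored with $\ZZ_p$, which preserves exact sequences and does not
change the Tate cohomology of $G_n$. The groups at level $0$ are viewed inside
those at level $n$.

Besides Hilbert's Theorem~90, we use three standard facts, the last two of which
come from class field theory \cite{Ser67,Tat67}.
\begin{itemize}
\item[(a)] $\HH^{\pm1}(G_n,I_n)=0$, since $I_n$ is a permutation module.
\item[(b)] $\HH^{-1}(G_n,C_n)=0$, and global reciprocity identifies
$\HH^0(G_n,C_n)=C_0/NC_n$ with $G_n$. Here $N$ is the norm from $L_n$ to $F$.
\item[(c)] Local reciprocity identifies $\HH^0(G_n,U_n)=U_0/NU_n$ with
$\bigoplus_\pp\mathcal{I}_\pp$, where $\pp$ runs over the finite primes of $F$
and $\mathcal{I}_\pp\subseteq G_n$ is the inertia group. Infinite places do not
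contribute, as $|G_n|$ is odd.
\end{itemize}
The reciprocity maps turn the action of $\sigma$ into conjugation. So $\sigma$
acts as $-1$ in (b), while in (c) it sends $g\in\mathcal{I}_\pp$ to
$g^{-1}\in\mathcal{I}_{\sigma\pp}$.

\subsection{Cohomology of units in odd degree}
Let $T$ be the finite set of primes of $F$ that ramify in $L_\infty/F$. Let
$\tau^+$ be the number of orbits of $\sigma$ on $T$, and $\tau^-$ the number of
those of length two.

For a prime $\pp$ of $F$, let $\pp(n)$ be the product of the primes of $L_n$
above it, and let $e_{\pp,n}$ be its ramification index in $L_n/F$. The ideals
$\pp(n)$ form a basis of $I_n^{G_n}$, and
$\pp\mathcal{O}_{L_n}=\pp(n)^{e_{\pp,n}}$. Hence
\[
R_n:=I_n^{G_n}/I_0\cong\bigoplus_{\pp\in T}\ZZ/e_{\pp,n},
\]
and $\sigma$ permutes the generators of the summands. It follows that
\begin{equation}\label{eq:R}
|R_n^+|=\prod_{\text{all orbits}}e_{\pp,n}\qquad\text{and}\qquad
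|R_n^-|=\prod_{\text{orbits of length two}}e_{\pp,n},
\end{equation}
with one $\pp$ taken from each orbit.

Let $B_n=I_n^{G_n}/P_n^{G_n}\subseteq A_n^{G_n}$ be the group of classes of
invariant ideals. Hilbert's Theorem~90 gives
$\HH^1(G_n,E_n)\cong P_n^{G_n}/P_0$. Computing the order of
$(I_n^{G_n}/P_0)^\pm$ first through $P_n^{G_n}$ and then through $I_0$, we find
\begin{equation}\label{eq:ambiguous}
|\HH^1(G_n,E_n)^\pm|\cdot|B_n^\pm|=|A_0^\pm|\cdot|R_n^\pm|.
\end{equation}

For $\pp\in T$ and $n\geq s$, the primes above $\pp$ are totally ramified in
$L_{n+1}/L_n$. Thus
\begin{equation}\label{eq:ram}
e_{\pp,n+1}=p\,e_{\pp,n},\qquad N_{L_{n+1}/L_n}\,\pp(n+1)=\pp(n),\qquad
\pp(n)\mathcal{O}_{L_{n+1}}=\pp(n+1)^p.
\end{equation}
By the second relation, the classes of the ideals $\pp(n)$, for $n\geq s$,
define an element $x_\pp\in X^\Gamma$. Let $\Pi\subseteq X^\Gamma$ be the
$\ZZ_p$-span of the $x_\pp$, for $\pp\in T$. It is stable under $\sigma$.

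\begin{proposition}\label{prop:odd}
We have $|\HH^1(G_n,E_n)^\pm|\propto p^{n(\tau^\pm-\rk\Pi^\pm)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:ram}, $|R_n^\pm|\propto p^{n\tau^\pm}$. In view of
\eqref{eq:ambiguous}, it suffices to prove that
$|B_n^\pm|\propto p^{n\rk\Pi^\pm}$.

For $n\geq s$, let $\Pi_n$ be the image of $\Pi$ in $A_n$. The group $B_n$ is
generated by $\Pi_n$ and the image of $A_0$. Extension of ideals sends $\Pi_n$
into $\Pi_{n+1}$, by \eqref{eq:ram}, and so it induces a $\sigma$-equivariant
surjection $B_n/\Pi_n\to B_{n+1}/\Pi_{n+1}$. The orders of the groups
$(B_n/\Pi_n)^\pm$ are therefore non-increasing, hence eventually constant. This
means that $|B_n^\pm|\propto|\Pi_n^\pm|$.

Since $\Pi\subseteq X^\Gamma$, Proposition~\ref{prop:ratio} gives
\[
\Pi_n\cong\Pi/(\Pi\cap Y_n^\Gamma)=\Pi/(\Pi\cap p^{n-s}Y^\Gamma).
\]
The module $Y^\Gamma=Y\cap X^\Gamma$ has finite index in the finitely generated
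$\ZZ_p$-module $X^\Gamma$. Lemma~\ref{lem:lattice}, applied to $\Pi^\pm$ and
$(Y^\Gamma)^\pm$ inside $(X^\Gamma)^\pm$, yields
$|\Pi_n^\pm|\propto p^{n\rk\Pi^\pm}$.
\end{proof}

\subsection{Cohomology of units in degree $0$}
We now apply \eqref{eq:key} at a finite layer.

\begin{proposition}\label{prop:finite}
For every $n\geq0$,
\[
\rho(A_n)=\rho(A_0)\,\frac{|\HH^{-1}(D_n,E_n)|}{|\HH^0(D_n,E_n)|}.
\]
\end{proposition}

\begin{proof}
We drop the subscript $n$, but keep the subscript $0$. Taking orders in
\eqref{eq:key} for $M=A$ gives
\begin{equation}\label{eq:rho}
\rho(A)=|(A_G)^+|\big/|(A^G)^-|.
\end{equation}
We express both orders through the natural map
\[
\alpha\colon\HH^0(G,E)^+\longrightarrow\HH^0(G,U)^+.
\]

\emph{The denominator.} Take the cohomology of $0\to P\to I\to A\to0$ and of
$0\to E\to L^\times\to P\to0$. By (a) and Hilbert's Theorem~90, we obtain
$\sigma$-equivariant isomorphisms
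\[
A^G/B\cong\HH^1(G,P)\cong\Ker\bigl(\HH^2(G,E)\to\HH^2(G,L^\times)\bigr).
\]
By \eqref{eq:signs}, $(A^G/B)^-$ is then isomorphic to the kernel of
$\HH^0(G,E)^+\to\HH^0(G,L^\times)^+$. Both $\HH^0(G,L^\times)$ and $\HH^0(G,U)$
inject into $\HH^0(G,J)$, because $\HH^{-1}$ vanishes on $C=J/L^\times$ and on
$I=J/U$. That kernel is therefore $\Ker\alpha$, and
\begin{equation}\label{eq:den}
|(A^G)^-|=|B^-|\cdot|\Ker\alpha|.
\end{equation}

\emph{The numerator.} By (b), the norm $C_G\to C_0$ is injective and $\sigma$
acts as $-1$ on its cokernel. Hence it is an isomorphism on plus parts. As $A_G$
is the quotient of $C_G$ by the image of $U$, we get
$(A_G)^+\cong(J_0/F^\times NU)^+$. Since $A_0=J_0/F^\times U_0$ and
$E_0=F^\times\cap U_0$, the sequence
\[
E_0/NE\longrightarrow U_0/NU\longrightarrow J_0/F^\times NU\longrightarrow
A_0\longrightarrow0
\]
is exact. Its plus part begins with $\alpha$, so
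\begin{equation}\label{eq:num}
|(A_G)^+|=|A_0^+|\cdot|\Coker\alpha|.
\end{equation}

\emph{Conclusion.} By (c), a prime fixed by $\sigma$ contributes nothing to
$\HH^0(G,U)^+$, and an orbit $\{\pp,\sigma\pp\}$ of length two contributes a
group of order $e_{\pp,n}$. So $|\HH^0(G,U)^+|=|R^-|$ by \eqref{eq:R}, whence
$|\Coker\alpha|/|\Ker\alpha|=|R^-|/|\HH^0(G,E)^+|$. Inserting \eqref{eq:den} and
\eqref{eq:num} in \eqref{eq:rho}, and then using \eqref{eq:ambiguous}, we find
\[
\rho(A)=\frac{|A_0^+|\cdot|R^-|}{|B^-|\cdot|\HH^0(G,E)^+|}
=\rho(A_0)\,\frac{|\HH^1(G,E)^-|}{|\HH^0(G,E)^+|}.
\]
By \eqref{eq:signs}, this is the stated formula.
\end{proof}

\begin{remark}\label{rmk:finite}
Proposition~\ref{prop:finite} is known. It is the $p$-part of
\cite[Theorem~3.14]{CN20} for $L_n/k$, and Jaulent \cite{Jau81a} had earlier
obtained a formula of the same kind for metabelian extensions. We have included
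a proof to keep the note self-contained. Equations \eqref{eq:ambiguous} and
\eqref{eq:den} are signed forms of the steps in Chevalley's ambiguous class
number formula, and \eqref{eq:num} is a signed genus formula. Such computations
are made character by character in \cite{Jau81b}. The isomorphisms
\eqref{eq:signs} are recorded in \cite[Proposition~2.1]{CN20}.

The comparison of ambiguous classes with classes of ramified primes along a
tower goes back at least to Greenberg \cite{Gre76}. The groups $\Pi_n$ appear in
\cite[Proposition~4.10]{CN23}, where their growth is deduced from that of the
cohomology of units. Proposition~\ref{prop:odd} reverses this deduction.
\end{remark}

\section{Fake $\ZZ_p$-extensions of dihedral type}

\subsection{The growth of class numbers}
Let $\iota\colon A_{K_n}\to A_n$ be induced by extension of ideals. Then
$N_{L_n/K_n}\circ\iota=2$ and $\iota\circ N_{L_n/K_n}=1+\sigma$. Since $p$ is
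odd, $N_{L_n/K_n}$ maps $A_n^+$ isomorphically onto $A_{K_n}$. By transitivity
of norms these isomorphisms pass to the limit, so
\begin{equation}\label{eq:plus}
A_n^+\cong A_{K_n}\qquad\text{and}\qquad X^+\cong X_\fk.
\end{equation}

\begin{theorem}\label{thm:formula}
Put $\mu_\fk=\mu_\iw/2$ and $\lambda_\fk=\rk X_\fk\in\ZZ_{\geq0}$. There is
$\nu_\fk\in\frac12\ZZ$ such that
\[
|A_{K_n}|=p^{\mu_\fk p^n+\lambda_\fk n+\nu_\fk}
\]
for $n\gg0$. More precisely, this holds for every $n\geq s$ for which
\eqref{eq:iwasawa} holds.
\end{theorem}

\begin{proof}
Since $\lambda_\iw=\rk X^+ +\rk X^-$, the second isomorphism in \eqref{eq:plus}
gives
\begin{equation}\label{eq:delta}
\lambda_\iw+\delta=2\rk X^+=2\lambda_\fk.
\end{equation}
By Proposition~\ref{prop:ratio}, there is $c\in\ZZ$ such that
$\rho(A_n)=p^{\delta n+c}$ for all $n\geq s$. For $n$ as in the statement, we
obtain
\[
|A_{K_n}|^2=|A_n^+|^2=|A_n|\,\rho(A_n)
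=p^{\mu_\iw p^n+2\lambda_\fk n+\nu_\iw+c}.
\]
Take $\nu_\fk=(\nu_\iw+c)/2$.
\end{proof}

\begin{remark}\label{rmk:earlier}
The closest result before \cite{CN23} is Jaulent's
\cite[Th\'eor\`eme~3]{Jau81c} on metabelian towers. According to
\cite[Remark~4.7]{CN23}, it covers the case in which $L_\infty/\QQ$ is Galois
and $F/\QQ$ is abelian of exponent dividing $p-1$. The dihedral action was also
used by Gillard \cite{Gil76} and by Carroll and Kisilevsky \cite{CK82} to find
the parity of $\lambda_\iw$ in anticyclotomic towers. For the content of these
three papers we rely on the account in \cite{CN23}.

We claim no novelty for the sequence \eqref{eq:key} itself. The element $t$ is
the dihedral case of the resolvent which, as we recall it, shifts eigenspaces in
Jaulent's work on metabelian extensions. Hubbard and Washington
\cite[\S5]{HW18}, adapting an argument of Schoof, use $\gamma^2-1=\gamma t$ to
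compare $X^-\oplus X^-$ with $X$, and deduce that $\lambda_\iw$ is even when a
single prime ramifies. Theirs is a comparison of ranks. Lemma~\ref{lem:key} lets
the symmetrised operator $f$ act on \eqref{eq:key}, and so compares orders at
each layer, however many primes ramify.
\end{remark}

\subsection{The invariant $\lambda_\fk$ in terms of units}

\begin{theorem}\label{thm:units}
For $i=-1,0$ there is an integer $\lambda(i)^+\geq0$ such that
$|\HH^i(D_n,E_n)|\propto p^{n\lambda(i)^+}$, and
\[
\lambda_\fk=\frac{\lambda_\iw+\lambda(-1)^+-\lambda(0)^+}{2}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:signs}, $\HH^{-1}(D_n,E_n)\cong\HH^1(G_n,E_n)^-$. So
Proposition~\ref{prop:odd} settles the case $i=-1$, with
$\lambda(-1)^+=\tau^--\rk\Pi^-$. Propositions~\ref{prop:finite}
and~\ref{prop:ratio} then give
\[
|\HH^0(D_n,E_n)|=\frac{\rho(A_0)}{\rho(A_n)}\,|\HH^{-1}(D_n,E_n)|
\propto p^{n(\lambda(-1)^+-\delta)}.
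\]
This settles the case $i=0$, with $\lambda(0)^+=\lambda(-1)^+-\delta$. Both
integers are non-negative, because the order of a group is at least $1$.
Substituting $\delta=\lambda(-1)^+-\lambda(0)^+$ in \eqref{eq:delta} gives the
formula for $\lambda_\fk$.
\end{proof}

\begin{remark}
The growth in all the other degrees, which is \cite[Corollary~4.4~ii)]{CN23},
follows too. Proposition~\ref{prop:odd} gives
$\lambda(1)^+=\tau^+-\rk\Pi^+$. No infinite place ramifies in $L_n/F$, so the
Herbrand quotient of the units is
$|\HH^0(G_n,E_n)|/|\HH^1(G_n,E_n)|=p^{-n}$ (see \cite[Ch.~IX, \S4]{Lan94}). By
\eqref{eq:signs}, $|\HH^2(D_n,E_n)|\propto p^{n\lambda(2)^+}$ with
\[
\lambda(2)^+=\lambda(1)^+ +\lambda(-1)^+-\lambda(0)^+-1.
\]
Again by \eqref{eq:signs}, every group $\HH^i(G_n,E_n)^\pm$ is isomorphic to
$\HH^j(D_n,E_n)$ for some $j\in\{-1,0,1,2\}$ independent of $n$.
\end{remark}

\end{document}
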